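\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fil}{\operatorname{fil}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Bertini theorem for logarithmic Hodge--Witt sheaves]
{A Bertini theorem for logarithmic Hodge--Witt sheaves and the Lefschetz problem in characteristic $p$}
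\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $U\subset\P^n$ be a smooth quasi-projective variety of dimension at least $j+2$ in characteristic $p$. We prove that a torsor under $W_m\Omega^j_{U,\log}$ has the same sections on $U$ as on a general hyperplane section. The case $j=0$ is Bertini's irreducibility theorem for $\Z/p^m$-covers. No vanishing condition, good compactification or bound on ramification is assumed. As applications, $p$-primary classes in Kato's cohomology groups and in Brauer groups survive on the geometric generic hyperplane section, with unchanged Swan conductors.

We also show that this is the limit of what is true. In the Lefschetz range, restriction of $H^i(X,W_m\Omega^j_{X,\log})$ to a general hyperplane section is bijective for all smooth projective $X$ exactly when $ij=0$. Every non-zero class survives, for all such $X$, exactly when $j=0$ or $i\le1$.
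\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $U\subset\P^n$ be a smooth variety in characteristic $p$. Two classical results compare $U$ with a general hyperplane section $Y$, and neither asks anything of the embedding. By Bertini's theorem, a connected \'etale cover of $U$ remains connected over $Y$ if $\dim U\ge2$ (cf. \cite{Jo}). By the weak Lefschetz theorem, $U$ and $Y$ have the same prime-to-$p$ cohomology in degrees below $\dim Y$. For non-proper $U$, this is due to Deligne (cf. \cite{Kz}).

At the prime $p$, the groups to consider are
\[
H^{i+j}(U,\Z/p^m(j))=H^i(U,\nu_m(j)),\qquad \nu_m(j):=W_m\Omega^j_{U,\log}.
\]
For $i=1$, they are the groups $H^q_{p^m}(U):=H^q(U,\Z/p^m(q-1))$ which carry Kato's ramification filtration $\Fil^{\log}_D$ \cite{Ka}. They govern the characters of the fundamental group when $q=1$ and the Brauer group when $q=2$.

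Krishna--Majumder \cite[Thms.~1.6, 1.7]{KM} proved Lefschetz theorems for the cohomology of $\nu_m(j)$, for Kato's filtration and for the Brauer group. Their work extends the case $q=1$ of Kerz--Saito \cite{KS}. Related results for flat cohomology are due to Cotner--Zavyalov \cite{CZ}. In these theorems, the section has to be sufficiently ample. In \cite[\S~10]{KM}, this is the condition Diff, a vanishing hypothesis of Akizuki--Nakano type. Such vanishing can fail in characteristic $p$, and is guaranteed only in degrees which depend on the variety and on $D$. This leaves open what holds for hyperplane sections in an arbitrary embedding.

We answer this question for general hyperplane sections, in every bidegree $(i,j)$. Kato's groups turn out to be the borderline case.

\medskip
{\bf Standing assumption:} $k$ is an algebraically closed field of characteristic $p>0$.

\subsection{The Bertini theorem}
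Let $U\subset\P^n_k$ be a smooth connected locally closed subvariety of dimension $d$. Let $Y_\gen$ be its geometric generic hyperplane section, a variety over an algebraic closure of the function field of the dual projective space. For a $\nu_m(j)$-torsor $T$ on $U$ and a morphism $Y\to U$, we write $T(Y)$ for the set of sections of the induced $W_m\Omega^j_{Y,\log}$-torsor.

\begin{thm}\label{thm:A}
Let $m\ge1$ and $0\le j\le d-2$, and let $T$ be a $\nu_m(j)$-torsor on $U$. Then the restriction map
\[
T(U)\longrightarrow T(Y)
\]
is bijective for $Y=Y_\gen$. It is also bijective for $Y=U\cap H$, for all hyperplanes $H$ in a dense open set depending on $T$.
\end{thm}

For the trivial torsor, this says that $H^0(U,\nu_m(j))\cong H^0(Y,\nu_m(j))$. The bound on $j$ is sharp. Indeed, a general hypersurface of large degree in $\P^d$ is ordinary \cite{Il2}, so it carries logarithmic $(d-1)$-forms which do not come from $\P^d$.

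\subsection{Kato's groups and the Brauer group}
Applied to non-trivial torsors, Theorem~\ref{thm:A} gives the following. One section serves for all moduli at once.

\begin{thm}\label{thm:B}
Let $m\ge1$.
\begin{enumerate}
\item The map $H^q_{p^m}(U)\to H^q_{p^m}(Y_\gen)$ is injective for $1\le q\le d-1$.
\item Suppose that $U=X\setminus E$, where $X\subset\P^n$ is smooth and closed and $E$ is a simple normal crossing divisor. Let $D\ge0$ be supported on $E$, and let $D'$ be its restriction to the geometric generic hyperplane. For $1\le q\le d-2$,
\[
\Fil^{\log}_DH^q_{p^m}(U)=H^q_{p^m}(U)\cap\Fil^{\log}_{D'}H^q_{p^m}(Y_\gen).
\]
\item If $U$ is open in a smooth closed $X\subset\P^n$ and $d\ge4$, then $\Br(U)\{p\}\to\Br(Y_\gen)$ is injective.
\end{enumerate}
\end{thm}

\subsection{Failure of the Lefschetz theorem}
By Theorem~\ref{thm:A}, each non-zero class in $H^1(U,\nu_m(j))$ survives on a general section. It is natural to expect that for projective varieties one general section works for all classes, that restriction is surjective, and that the same holds in higher degrees. All three expectations are false.

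\begin{thm}\label{thm:C}
Let $i,j,r\ge1$ and $d\ge i+j+2$. In each case below, there are a smooth connected projective $k$-variety $X$ of dimension $d$ and a very ample line bundle $\sL$ with the stated property for all $m\ge1$ and $1\le e\le r$.
\begin{enumerate}
\item $(i=1)$ For every smooth $Y\in|\sL^e|$, the map $H^1(X,\nu_m(j))\to H^1(Y,\nu_m(j))$ has infinite kernel. So does the restriction map on $\Fil^{\log}_DH^{j+1}_{p^m}(X\setminus E)$, for every simple normal crossing divisor $E$ transverse to $Y$ and every $D\ge0$ supported on $E$.
\item $(i=1)$ For general $Y\in|\sL^e|$, the map $H^1(X,\nu_m(j))\to H^1(Y,\nu_m(j))$ has infinite cokernel.
\item $(i\ge2)$ There is a fixed infinite subgroup of $H^i(X,\nu_m(j))$ which restricts to zero on a general $Y\in|\sL^e|$.
\end{enumerate}
When $j=1$, the map $\Br(X)\to\Br(Y)$ has infinite kernel in $(1)$ and infinite cokernel in $(2)$.
\end{thm}

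Thus the condition Diff cannot be replaced by generality of $Y$, or by a lower bound on its degree in terms of $p$ and $d$. Our results combine into the following classification.

\begin{cor}\label{cor:D}
Fix $i,j\ge0$ and $m\ge1$. Let $X\subset\P^n_k$ range over all smooth connected projective varieties of dimension at least $i+j+2$.
\begin{enumerate}
\item Restriction of $H^i(X,\nu_m(j))$ to a general hyperplane section is always bijective if and only if $ij=0$.
\item Each non-zero class in $H^i(X,\nu_m(j))$ always stays non-zero on a general hyperplane section if and only if $j=0$ or $i\le1$.
\end{enumerate}
\end{cor}

Our positive results concern general sections only. They do not replace the isomorphisms of \cite{KM} for sufficiently ample sections, and we do not compute the cokernel of restriction when it is non-zero.

\subsection{Layout of the paper}
In \S~\ref{sec:torsors}, we show that the sections of a $\nu_1(j)$-torsor form a finite set which does not grow with the base field. In \S~\ref{sec:glue}, we prove that differential forms on the generic hyperplane sections glue to a form on $U$ if they agree on pairwise intersections. Such a family is at first defined only over a purely inseparable extension, and the main point is to descend it. In \S~\ref{sec:Bertini}, we use the base locus of a pencil to obtain this agreement, and prove Theorems~\ref{thm:A} and~\ref{thm:B}. We prove Theorem~\ref{thm:C} and Corollary~\ref{cor:D} in \S~\ref{sec:examples}.

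Comparing the members of a linear system along their intersections is an old idea, found for instance in Weil \cite{We} and Mehta--Ramanathan \cite{MR}. Our examples start from the counterexamples to Kodaira vanishing of Raynaud \cite{Ra} and Mukai \cite{Mu}, and use a variant of the Bloch--Gieseker covering trick \cite{BG}. The link between the failure of Kodaira vanishing and Lefschetz theorems for infinitesimal torsors appears in Biswas--Holla \cite{BH}.

\subsection{Notation}
Cohomology and torsors are \'etale. On a smooth scheme over a perfect field, $B^j\subset Z^j\subset\Omega^j$ are the sheaves of locally exact and of closed forms, and $C\colon Z^j\to\Omega^j$ is the Cartier operator. We put $Q^j=\Omega^j/B^j$, and write $\ov\omega$ for the image of $\omega$ in $Q^j$. We regard $B^j,Z^j$ and $Q^j$ as vector bundles through Frobenius, so that $a\cdot\ov\omega=\ov{a^p\omega}$. The inverse Cartier operator $C^{-1}\colon\Omega^j\to Q^j$ is then linear and injective, with image $Z^j/B^j$. These objects and operators are compatible with pull-back.

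We write $S$ for the projective space of hyperplanes in $\P^n_k$, and $Y_H=U\cap H$. A statement holds for \emph{general} $H$ if it holds on a dense open subset of $S$.

\section{Torsors under logarithmic Hodge--Witt sheaves}\label{sec:torsors}
In this section, we describe $\nu_1(j)$-torsors by equations and derive two finiteness statements.

\subsection{Local equations}
On a smooth variety, there are exact sequences of \'etale sheaves (cf. \cite{Il}, \cite[\S~1]{CSS})
\begin{gather}
0\to\nu_1(j)\to Z^j\xrightarrow{1-C}\Omega^j\to0,\qquad
0\to\nu_1(j)\to\Omega^j\xrightarrow{C^{-1}-1}Q^j\to0,\label{eq:AS}\\
0\to\nu_1(j)\to\nu_m(j)\to\nu_{m-1}(j)\to0.\label{eq:dev}
\end{gather}
We denote the boundary maps of the two sequences in \eqref{eq:AS} by $\delta$ and $\partial$. The maps $C\colon Z^j\to\Omega^j$ and $\Omega^j\to Q^j$ define a morphism between these sequences, so $\delta(\eta)=\partial(\ov\eta)$.

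If $V$ is affine, then $H^1(V,Z^j)=0$. Hence a $\nu_1(j)$-torsor $T$ on $V$ has class $\delta(\eta)$ for some $\eta\in\Omega^j(V)$. For every $Y\to V$, with $Y$ smooth over a perfect extension of $k$, we then have
\begin{equation}\label{eq:sections}
T(Y)=\{\omega\in Z^j(Y)\mid\omega-C\omega=\eta|_Y\}.
\end{equation}
In particular, a section of a $\nu_1(j)$-torsor is determined by its restriction to any dense open subset.

\begin{lem}\label{lem:poles}
Let $V$ be smooth, connected and affine. Let $\ov V$ be a normal projective compactification, and let $\Delta$ be an effective Cartier divisor with support $\ov V\setminus V$. Suppose that $\eta\in\Omega^j(V)$ has poles bounded by $b\Delta$, with $b\ge0$. Then every $\omega\in Z^j(V)$ with $\omega-C\omega\in k\eta$ lies in the finite-dimensional space $H^0(\ov V_{\rm reg},\Omega^j((b+1)\Delta))$.
\end{lem}
\begin{proof}
Let $t$ be a uniformizer at a generic point of $\Delta$, and put $P_a=t^{-a}\Omega^j(\log t)$. The Cartier operator sends closed forms in $P_a$ into $P_{\lfloor a/p\rfloor}$ (see, e.g., \cite[Lem.~6.1]{KM}). Let $c$ be the multiplicity of $b\Delta$ at this point. If $\omega\in P_a$ with $a>c$, then $\omega=C\omega+(\omega-C\omega)$ lies in $P_{a-1}$. Hence $\omega\in P_c\subset t^{-c-1}\Omega^j$. The space of such forms is finite-dimensional because $\ov V$ is normal and proper.
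\end{proof}

A pair $(\ov V,\Delta)$ always exists: embed $V$ in an affine space, normalize its projective closure, and pull back the hyperplane at infinity.

\subsection{Finiteness}
\begin{lem}\label{lem:semilinear}
Let $u,v\colon M\to M'$ be maps of $k$-vector spaces, where $\dim M<\infty$, the map $u$ is linear and injective, and $v$ is $p^{-1}$-linear. Then $\{x\mid u(x)=v(x)\}$ is finite.
\end{lem}
\begin{proof}
It suffices to show that $\F_p$-independent solutions are $k$-independent. Take a shortest relation $\sum c_ax_a=0$ among them, with $c_1=1$. Applying $v$ and using the injectivity of $u$, we get $\sum c_a^{1/p}x_a=0$. Minimality forces $c_a^{1/p}=c_a$ for all $a$, a contradiction.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $T$ be a $\nu_m(j)$-torsor on a smooth $k$-variety $V$. Then $T(V)$ is finite. If $m=1$, then $T(V)=T(V_{k'})$ for every algebraically closed extension $k'$ of $k$.
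\end{prop}
\begin{proof}
We can assume that $V$ is connected and affine. By Lemma~\ref{lem:poles} with $\eta=0$, the group $H^0(V,\nu_1(j))$ lies in a finite-dimensional space of closed forms. It is finite by Lemma~\ref{lem:semilinear}, applied to the inclusion and to $C$. By \eqref{eq:dev}, the group $H^0(V,\nu_m(j))$ is finite, and hence so is $T(V)$.

The same holds over $k'$. So an element of $T(V_{k'})\subset\Omega^j(V)\otimes_kk'$ has a finite orbit under $\Aut(k'/k)$. Its coordinates in a $k$-basis of $\Omega^j(V)$ are therefore algebraic over $k$, and lie in $k$.
\end{proof}

The next result will produce non-zero classes in \S~\ref{sec:examples}.

\begin{prop}\label{prop:line}
Let $V$ be a smooth connected $k$-variety, and let $\vartheta\in H^0(V,Q^j)$ satisfy $d\vartheta\ne0$. For every $m\ge1$, the homomorphism
\[
k\to H^1(V,\nu_1(j))\to H^1(V,\nu_m(j)),\qquad\lambda\mapsto\partial(\lambda\cdot\vartheta),
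\]
has finite kernel. If $j=1$, the induced map $k\to\Br(V)$ also has finite kernel.
\end{prop}
\begin{proof}
After shrinking $V$, we can assume that it is affine and that $\vartheta=\ov\eta$. Suppose that $\partial(\lambda\cdot\vartheta)=0$ in $H^1(V,\nu_1(j))$. Then $\omega-C\omega=\lambda^p\eta$ for some $\omega\in Z^j(V)$. By Lemma~\ref{lem:poles}, the form $\omega'=C\omega=\omega-\lambda^p\eta$ lies in a finite-dimensional space $M$ independent of $\lambda$. In $Q^j(V)$, we have
\[
C^{-1}\omega'-\lambda\cdot\vartheta=\ov{\omega'}.
\]
The left side is linear in $(\omega',\lambda)\in M\oplus k$. It is injective, because $C^{-1}$ is injective, $dC^{-1}=0$ and $d\vartheta\neq0$. The right side is $p^{-1}$-linear. Lemma~\ref{lem:semilinear} now gives the case $m=1$.

The kernel of $H^1(V,\nu_1(j))\to H^1(V,\nu_m(j))$ is finite by \eqref{eq:dev} and Proposition~\ref{prop:rigid}. The kernel of $H^1(V,\nu_1(1))\to\Br(V)$ is $\Pic(V)/p$. This is finite, since $\Pic(V)$ is an extension of a finitely generated group by a divisible group, by the theorem of the base.
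\end{proof}

\section{Differential forms on generic hyperplane sections}\label{sec:glue}
The goal of this section is the gluing statement Proposition~\ref{prop:glue}. Throughout, $U\subset\P^n_k$ is smooth, connected and of dimension $d\ge1$.

We fix an algebraically closed field $\K$ of infinite transcendence degree over $k$. Let $k\subset k'\subset\K$, with $k'$ of finite transcendence degree over $k$. The group $\Aut(\K/k')$ acts transitively on the $\K$-valued generic points of any integral $k'$-variety, and its fixed field is the perfect closure of $k'$. We call several generic points \emph{independent} if together they form a generic point of the product. For $H\in S(\K)$ generic over $k$, the $\K$-variety $Y_H$ is smooth, and it is connected if $d\ge2$.

\subsection{Restriction of forms}
\begin{lem}\label{lem:restrict}
Let $\omega$ be a non-zero rational $a$-form on $U$, with $a\le d-1$. Let $H$ be either general or generic over $k$.
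\begin{enumerate}
\item We have $\omega|_{Y_H}\neq0$.
\item If $d\ge2$ and $\omega$ is not regular on $U$, then $\omega|_{Y_H}$ is not regular on $Y_H$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $Z=U$ and $\omega_0=\omega$. For (2), let $Z$ be a polar prime divisor with local equation $t$, and write $\omega=t^{-b}\omega_0$, where $b>0$ and $\omega_0$ is regular and non-vanishing at the generic point of $Z$.

The variety $\{(z,H)\mid z\in Z\cap H\}$ is irreducible, and it dominates $S$ because $\dim Z\ge1$. Consider the open subset where $\omega_0$ is regular at $z$, the hyperplane $H$ is transverse to $U$ at $z$, and $\omega_0(z)$ is non-zero on $T_zY_H$. It is non-empty, since every hyperplane of $T_zU$ is of the form $T_zY_H$ and $a\le d-1$. Its image therefore contains a dense open subset of $S$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:linear}
Let $\lambda_1,\dots,\lambda_N$ be linearly independent linear forms on a finite-dimensional vector space $M$. Let $\omega_a$ be alternating $j$-forms on the hyperplanes $\ker\lambda_a$ which agree on pairwise intersections. Then some alternating $j$-form on $M$ restricts to all the $\omega_a$. It is unique if $N\ge j+1$.
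\end{lem}
\begin{proof}
Extend the $\lambda_a$ to a basis of $M^*$. For $a\le N$ with $a\notin J$, the form $\omega_a$ prescribes the coefficient of the monomial $\bigwedge_{b\in J}\lambda_b$. Two such indices prescribe the same value, by the agreement on the intersection. If $N\ge j+1$, such an index exists for every $J$.
\end{proof}

\subsection{The gluing statement}
\begin{prop}\label{prop:glue}
Let $0\le j\le d-2$. Suppose that we are given $\omega_H\in\Omega^j(Y_H)$ for every $H\in S(\K)$ generic over $k$, such that
\begin{enumerate}
\item $\sigma(\omega_H)=\omega_{\sigma H}$ for all $\sigma\in\Aut(\K/k)$, and
\item $\omega_H$ and $\omega_{H'}$ agree on $Y_H\cap Y_{H'}$ whenever $H$ and $H'$ are independent.
\end{enumerate}
Then there is a unique $\omega\in\Omega^j(U)$ with $\omega|_{Y_H}=\omega_H$ for all such $H$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:restrict} and (1), it suffices to find a rational form on $U$ which restricts to $\omega_H$ for one generic $H$. Fix a generic point $x\in U(\K)$, and put $K=k(x)\cong k(U)$. Let $S_x$ be the $K$-variety of hyperplanes through $x$.

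\medskip
{\bf Step 1:} We construct a form with coefficients in the perfect closure of $K$.

Let $H_1,\dots,H_N$ be independent generic points of $S_x$ over $K$, with $N\le d$. They define linearly independent hyperplanes in $T_xU$. The variety $\{(z,H,H')\mid z\in U\cap H\cap H'\}$ is irreducible, and it dominates $S\times S$ because $d\ge2$. Hence each $H_a$ is generic over $k$, and any two are independent over $k$. By (2), the forms $\omega_{H_a}(x)$ satisfy the hypothesis of Lemma~\ref{lem:linear}.

Taking $N=j+1$, we obtain a unique $\omega_x\in\Omega^j_K\otimes_K\K$ which restricts to $\omega_{H_a}(x)$ for $1\le a\le j+1$. As $j+2\le d$, we can apply the lemma again after adding one more hyperplane. By uniqueness,
\begin{equation}\label{eq:pointwise}
\omega_x|_{T_xY_H}=\omega_H(x)
\end{equation}
for every $H\in S_x(\K)$ which is generic over $K(H_1,\dots,H_{j+1})$.

It follows that $\omega_x$ does not depend on the tuple $(H_a)$: given two tuples, compare them with a third one independent of both. By (1), the form $\omega_x$ is then fixed by $\Aut(\K/K)$. So its coefficients lie in the perfect closure of $K$, and \eqref{eq:pointwise} holds for every $H\in S_x(\K)$ generic over $K$.

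\medskip
{\bf Step 2:} We show that the coefficients lie in $K$.

Choose affine coordinates $x_1,\dots,x_n$ on $\P^n$ such that $dx_1,\dots,dx_d$ is a basis of $\Omega^1_K$, and write $\omega_x=\sum_Jc_Jdx_J$. Choose $a_1,\dots,a_n\in\K$ algebraically independent over $K$, and put $a_0=-\sum_{l\ge1}a_lx_l$. The hyperplane $H$ with coefficients $(a_0,\dots,a_n)$ is generic in $S_x$.

Let $k_H$ be the algebraic closure of $k(a_0,\dots,a_n)$. Then $x$ is a generic point of $Y_H$ over $k_H$, so the function field of $Y_H$ over $k_H$ is $K_H=k_HK$. We have
\[
\Omega^1_{K_H/k_H}=(\Omega^1_K\otimes_KK_H)/K_H\beta,\qquad
\beta=\sum_{l=1}^na_ldx_l=\sum_{l=1}^db_ldx_l.
\]
Here $b_l=a_l+\sum_{s>d}a_s\,\partial x_s/\partial x_l$, so $b_1,\dots,b_d$ are algebraically independent over $K$.

By (1), the form $\omega_H$ is defined over $k_H$. The product $\beta\wedge\omega_x$ depends only on the restriction of $\omega_x$ to $\ker\beta=T_xY_H$. By \eqref{eq:pointwise}, its coefficients
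\[
\psi_I=\sum_{l\in I}\pm b_l\,c_{I\setminus\{l\}}\qquad(I\subset\{1,\dots,d\},\ |I|=j+1)
\]
therefore lie in $K_H$.

Let $h$ be the smallest power of $p$ such that $c_J^h\in K$ for all $J$, and suppose that $h>1$. Then $\psi_I^h$ is a $p$-th power in $K_H$, so its differential in $\Omega^1_{K_H/k_H}$ vanishes. This means that
\[
\Big(\sum_{l\in I}\pm b_l^h\,d(c^h_{I\setminus\{l\}})\Big)\wedge\Big(\sum_{s=1}^db_sdx_s\Big)=0
\quad\text{in }\Omega^2_K\otimes_KK_H.
\]
As $h>1$, the monomials $b_l^hb_s$ for distinct pairs $(l,s)$ are distinct, and hence linearly independent over $K$. Every $J$ has the form $I\setminus\{l\}$, so we get $d(c_J^h)\wedge dx_s=0$ for all $J$ and $s$. Since $d\ge2$, this gives $d(c_J^h)=0$, that is, $c_J^h\in K^p$. This contradicts the minimality of $h$.

Thus $\omega_x$ is a rational form on $U$. By \eqref{eq:pointwise}, it restricts to $\omega_H$.
\end{proof}

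\section{The Bertini theorem}\label{sec:Bertini}
In this section, we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We keep the notation of \S~\ref{sec:glue} and assume that $0\le j\le d-2$.

\subsection{The generic section}
\begin{prop}\label{prop:generic}
For every $\nu_1(j)$-torsor $T$ on $U$, the map $T(U)\to T(Y_\gen)$ is bijective.
\end{prop}
\begin{proof}
The map is injective by Lemma~\ref{lem:restrict}(1), and likewise for every non-empty open subset of $U$. Local extensions of a section therefore glue. So we can assume that $U$ is affine and that $T$ is given by a form $\eta$ as in \eqref{eq:sections}.

Let $H,H'\in S(\K)$ be independent generic points, and let $k_H$ now denote the algebraic closure of $k(H)$. By Proposition~\ref{prop:rigid}, every element of $T(Y_H)$ is defined over $k_H$. We can thus identify $T(Y_\gen)$ with $T(Y_H)$. Fix $\tau\in T(Y_H)$.

Let $\ell\subset S$ be the line through $H$ and $H'$, and let $k_\ell$ be the algebraic closure of its field of definition. A count of transcendence degrees shows that $\ell$ is a generic line, and that $H$ and $H'$ are generic points of $\ell$ over $k_\ell$. The smooth variety $B=Y_H\cap Y_{H'}$ is the base locus of this pencil. It has the following two properties.
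\begin{enumerate}
\item[(a)] The map $T(Y_H)\to T(B)$ is injective. Indeed, $B$ is a generic hyperplane section of $Y_H$ over $k_H$ and $j\le\dim B$, so Lemma~\ref{lem:restrict}(1) applies.
\item[(b)] The group $\Aut(\K/k_\ell)$ acts trivially on $T(B)$. This follows from Proposition~\ref{prop:rigid}, because $B$ is defined over $k_\ell$.
\end{enumerate}

By (a) and (b), the section $\tau$ is fixed by $\Aut(\K/k_\ell(H))$. By Bertini's theorem \cite[Thm.~6.10]{Jo}, the inverse image of the geometric generic line in an irreducible finite separable cover of $S$ is irreducible. In other words, $\Aut(\K/k_\ell(H))$ maps onto $\Aut(k_H/k(H))$. As $\tau$ is defined over $k_H$, it is fixed by all of $\Aut(\K/k(H))$.

We can therefore define $\omega_{\sigma H}=\sigma\tau$ for $\sigma\in\Aut(\K/k)$. This family satisfies condition (1) of Proposition~\ref{prop:glue}. Choose $\sigma\in\Aut(\K/k_\ell)$ with $\sigma H=H'$. By (b),
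\[
\omega_{H'}|_B=\sigma(\tau|_B)=\tau|_B=\omega_H|_B.
\]
All independent pairs are conjugate to $(H,H')$, so condition (2) also holds.

We obtain $\omega\in\Omega^j(U)$ restricting to $\tau$. The form $d\omega$ vanishes on $Y_H$ and has degree $j+1\le d-1$, so it is zero by Lemma~\ref{lem:restrict}(1). The same lemma then gives $\omega-C\omega-\eta=0$. Hence $\omega\in T(U)$.
\end{proof}

\subsection{The general section}
\begin{prop}\label{prop:general}
For every $\nu_1(j)$-torsor $T$ on $U$, the map $T(U)\to T(Y_H)$ is bijective for general $H$.
\end{prop}
\begin{proof}
Choose a non-empty affine open $V\subset U$ and a form $\eta$ defining $T|_V$. The set $T(V)$ is finite and contains $T(U)$. An element outside $T(U)$ is a non-regular rational form in some other affine chart. Apply Lemma~\ref{lem:restrict} to these finitely many forms and to the differences of elements of $T(V)$. We find that for general $H$, the map $T(V)\to T(V\cap H)$ is injective, and that only elements of $T(U)$ map into $T(Y_H)$. It remains to show that $T(V\cap H)$ has $|T(V)|$ elements for general $H$.

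Choose $(\ov V,\Delta,b)$ as in Lemma~\ref{lem:poles} for the geometric generic section of $V$. Fix an ample $\sO(1)$ on $\ov V$ and a generically bijective injection $\Omega^j((b+1)\Delta)\to\sO(c)^{\oplus N}$ over $\ov V_{\rm reg}$. Spread these data out over an integral variety $S'$ which is dominant and generically finite over $S$. After shrinking $S'$, the data have the same properties in every geometric fiber, and the spaces $H^0(\ov V_s,\sO(c))^{\oplus N}$ are the fibers of a vector bundle on $S'$.

By Lemma~\ref{lem:poles} and the normality of $\ov V_s$, the set $T(V_s)$ lies in the fiber of this bundle at $s$. It consists of the rational forms $\omega$ in that fiber which are regular on $V_s$ and satisfy $C^{-1}(\omega-\eta)=\ov\omega$. These conditions define a constructible subset of the bundle. Its geometric generic fiber has $|T(V)|$ points by Proposition~\ref{prop:generic}. The same then holds over a dense open subset of $S'$, whose image contains a dense open subset of $S$.
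\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use induction on $m$, the case $m=1$ being Propositions~\ref{prop:generic} and~\ref{prop:general}. Let $\ov T$ be the $\nu_{m-1}(j)$-torsor induced by $T$. By induction, $\ov T(U)=\ov T(Y)$, and this set is finite. By \eqref{eq:dev}, the liftings to $T$ of each element of $\ov T(U)$ form a $\nu_1(j)$-torsor on $U$, compatibly with restriction to $Y$. We conclude by applying the case $m=1$ to these finitely many torsors.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
A class in $H^q_{p^m}(U)=H^1(U,\nu_m(q-1))$ vanishes exactly when the corresponding torsor has a section. So (1) follows from Theorem~\ref{thm:A}.

For (2), the inclusion of the left side in the right side is \cite[Cor.~1.4]{KM}. For the reverse inclusion, let $\chi\in H^q_{p^m}(U)$ have Swan conductor $a\ge1$ along a component $E_1=\{t=0\}$ of $E$. We use that the refined Swan conductor is injective on the graded pieces of Kato's filtration and commutes with transverse pull-back \cite[Thm.~1.5 and \S~9]{KM}. Its value on $\chi$ at the generic point of $E_1$ is
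\[
t^{-a}(\alpha+\beta\wedge dt/t),\qquad 0\ne(\alpha,\beta)\in\Omega^q_{k(E_1)}\oplus\Omega^{q-1}_{k(E_1)}.
\]
As $q\le\dim E_1-1$, Lemma~\ref{lem:restrict}(1) shows that $(\alpha,\beta)$ stays non-zero on the generic hyperplane section of $E_1$. Hence $\chi|_{Y_\gen}$ also has Swan conductor $a$ there. This proves (2).

For (3), let $X'$ be the geometric generic section of $X$, and let $k'$ be its base field. We claim that $\Pic(X)/p^m\to\Pic(X')/p^m$ is surjective. Let $L\in\Pic(X')$. Since $\dim X'\ge3$, we can choose $e\ge m$ such that $H^2(X',\sO(-a))=0$ for $a\ge p^e$. Pull-back by the $e$-th power of Frobenius extends $L^{p^e}$ to the divisor $p^eX'$. By the choice of $e$, it extends further to the formal completion of $X_{k'}$ along $X'$. Grothendieck's algebraization theorem \cite[Chap.~IV, Thm.~1.5 and proof of Thm.~3.1]{Ha} gives $M\in\Pic(X_{k'})$ with $M|_{X'}\cong L^{p^e}$.

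The group $\Pic(X_{k'})/\Pic(X)$ is divisible. After changing $L$ by a line bundle from $X_{k'}$, we can therefore assume that $M\in\Pic(X)$. The $p^e$-th roots of $M$ form a torsor under $\sO^\times/p^e\cong\nu_e(1)$, and $L$ is a section of it over $X'$. By Theorem~\ref{thm:A}, the bundle $L$ comes from $X$. This proves the claim.

It follows that $\Pic(U)/p^m\to\Pic(Y_\gen)/p^m$ is surjective. Assertion (3) now results from (1) and the exact sequences
\[
0\to\Pic(-)/p^m\to H^2_{p^m}(-)\to\Br(-)[p^m]\to0
\]
for $U$ and $Y_\gen$.
\end{proof}

\section{Failure of the Lefschetz theorem}\label{sec:examples}
In this section, we prove Theorem~\ref{thm:C}. All the examples come from a single section of a negative twist of $Q^j$, which we construct first.

\subsection{The basic variety}
Let $L$ be a line bundle on a smooth variety. A section of $Q^j\otimes L^{-1}$ is locally a $j$-form with values in $L^{-p}$, taken modulo exact forms. Its differential, formed with the canonical connection of $L^{-p}$, is a section of $\Omega^{j+1}\otimes L^{-p}$. Multiplication by $s\in H^0(L)$ multiplies the form and its differential by $s^p$.

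\begin{lem}\label{lem:cover}
Let $W_1$ be a smooth connected projective variety, let $A$ be an ample line bundle on it, and let $r\ge1$. There are a smooth connected $W$, a finite generically \'etale map $\pi\colon W\to W_1$ and a very ample $L$ on $W$ such that $H^0(W,\pi^*A\otimes L^{-r})\ne0$.
\end{lem}
\begin{proof}
Choose $a$ such that $A^a$ and $A^{a+1}$ are very ample. Let $s_1,\dots,s_l$ be the union of general bases of their spaces of sections. The divisor of $\prod s_u$ has simple normal crossings. The $s_u$ embed the $\G_m$-torsor $\widehat W_1=\operatorname{Spec}_{W_1}\bigoplus_{c\in\Z}A^c$ as a closed subscheme of $\A^l\setminus\{0\}$, equivariantly for the weights $a$ and $a+1$. Let $P$ be the corresponding weighted projective space, and fix $b$ such that $\sO_P(b)$ is very ample.

For $N$ prime to $p$, let $\widehat W$ be the inverse image of $\widehat W_1$ under $(t_u)\mapsto(t_u^N)$. It is smooth, by the normal crossing condition. The group $\G_m$ acts on it with the same weights. The action is free, because at each point some coordinate of weight $a$ and some coordinate of weight $a+1$ are non-zero.

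Let $W$ be a connected component of $\widehat W/\G_m\subset P$, and let $R$ be the line bundle of weight one on $W$. The map $\pi\colon W\to W_1$ is finite and generically \'etale, and $\pi^*A=R^N$. The bundle $L=R^b$ is very ample. If $N-br\ge a(a+1)$, there is a monomial in the $t_u$ of weight $N-br$. It is a non-zero section of $\pi^*A\otimes L^{-r}$.
\end{proof}

\begin{prop}\label{prop:theta}
Let $j,r\ge1$ and $d_0\ge j+1$. There are a smooth connected projective variety $W$ of dimension $d_0$, a very ample $L$, and a section $\theta\in H^0(W,Q^j\otimes L^{-r})$ with $d\theta\ne0$.
\end{prop}
\begin{proof}
By Mukai \cite{Mu}, for every $p$ and every $d_0\ge2$ there are a smooth connected projective $W_0$ of dimension $d_0$ and an ample $A$ with $H^1(W_0,A^{-1})\ne0$. We have $H^1(W_0,A^{-p^e})=0$ for large $e$. After replacing $A$ by a suitable $A^{p^e}$, the Frobenius map $H^1(A^{-1})\to H^1(A^{-p})$ therefore has a non-zero kernel. As $B^1$ is the cokernel of Frobenius on $\sO$, we get a non-zero $\xi\in H^0(W_0,B^1\otimes A^{-1})$. Locally $\xi=df$, where $f$ is a section of $A^{-p}$, unique up to the $p$-th power of a section of $A^{-1}$.

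Let $G$ be a supersingular elliptic curve. Its invariant differential is killed by $C$, and so is locally exact. Let $\gamma$ be the wedge product of the invariant differentials of the $j$ factors of $G^j$. Since $j\ge1$, the form $g^p\gamma$ is locally exact for every function $g$. The local sections $\ov{f\gamma}$ therefore glue to
\[
\theta_0\in H^0(W_0\times G^j,Q^j\otimes A^{-1}),\qquad d\theta_0=\xi\wedge\gamma\ne0.
\]

Let $W_1\subset W_0\times G^j$ be a general complete intersection of $j$ hypersurfaces of large degree. It is smooth and connected, of dimension $d_0$. Containing a given curve imposes more than $d_0$ conditions on hypersurfaces of large degree. So each hypersurface lowers the dimension of all positive-dimensional fibers over $W_0$, and $W_1\to W_0$ is finite. Thus $A$ is ample on $W_1$. Since $j+1\le d_0$, repeated use of Lemma~\ref{lem:restrict}(1) gives $d\theta_0|_{W_1}\ne0$.

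Now apply Lemma~\ref{lem:cover} to $(W_1,A)$. We take for $\theta$ the product of $\pi^*\theta_0$ with a non-zero section of $\pi^*A\otimes L^{-r}$. Then $d\theta\neq0$, because $\pi$ is generically \'etale.
\end{proof}

\subsection{The three examples}
Let $(W,L,\theta)$ be as in Proposition~\ref{prop:theta}, and fix a non-zero $s\in H^0(W,L)$. For $1\le e\le r$, put
\[
\theta_e=s^{r-e}\cdot\theta\in H^0(W,Q^j\otimes L^{-e}).
\]
We use the same symbol for a class with coefficients in $\nu_1(j)$ and for its image with coefficients in $\nu_m(j)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Take $X=W$ of dimension $d$, and $\sL=L$. Let $Y$ be the divisor of $\phi\in H^0(X,L^e)$. The section $\phi\cdot\theta_e$ of $Q^j$ has differential $\phi^pd\theta_e\ne0$, and it restricts to zero on $Y$. So the classes
\[
\partial(\lambda\phi\cdot\theta_e),\qquad\lambda\in k,
\]
vanish on $Y$. By Proposition~\ref{prop:line}, they form an infinite subgroup of $H^1(V,\nu_m(j))$ for every non-empty open $V\subset X$, and of $\Br(X)$ if $j=1$. As they come from $X$, they lie in $\Fil^{\log}_DH^{j+1}_{p^m}(X\setminus E)$ for all $D\ge0$.

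\medskip
(2) Take $X=W\times\P^1$ with $\dim W=d-1$, and $\sL=L\boxtimes\sO(2)$. In an affine coordinate $z$ on $\P^1$, a general $Y\in|\sL^e|$ has an equation
\[
\phi_{2e}z^{2e}+\dots+\phi_1z+\phi_0=0,\qquad\phi_a\in H^0(W,L^e).
\]
Let $\pi\colon Y\to W$ be the projection. The identity
\[
w:=\phi_{2e}z=-(\phi_{2e-1}+\phi_{2e-2}z^{-1}+\dots+\phi_0z^{1-2e})
\]
shows that $w$ is a regular section of $\pi^*L^e$ on $Y$. Put $\beta_\lambda=\partial(\lambda w\cdot\pi^*\theta_e)\in H^1(Y,\nu_m(j))$.

As $Y$ is general, $\pi$ is generically \'etale of degree $2e\ge2$. Choose a connected \'etale $W$-scheme $V$ and two $W$-morphisms $u_1,u_2\colon V\to Y\cap(W\times\A^1)$ with different coordinates $z_1,z_2$. The projective bundle formula \cite{Gr} reads
\[
H^1(X,\nu_m(j))=H^1(W,\nu_m(j))\oplus H^0(W,\nu_m(j-1))\cup c_1(\sO(1)).
\]
Hence $u_1^*-u_2^*$ kills every class that comes from $X$. On the other hand,
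\[
(u_1^*-u_2^*)\beta_\lambda=\partial\big(\lambda\phi_{2e}(z_1-z_2)\cdot\theta_e\big).
\]
By Proposition~\ref{prop:line}, this vanishes for only finitely many $\lambda$. So the $\beta_\lambda$ have infinite image in the cokernel. When $j=1$, the same argument applies to Brauer groups, since $\Br(W\times\P^1)=\Br(W)$.

\medskip
(3) Put $g=i-1\ge1$, and let $J$ be a product of $g$ ordinary elliptic curves. Take $X=W\times J$ with $\dim W=d-g$. Take $\sL=L\boxtimes M$, where $M$ is very ample and $h^0(M^e)\ge h^0(L^e)$ for $1\le e\le r$.

For an ordinary elliptic curve, the groups $H^1(\Z/p^m)$ and $H^0(\nu_m(1))$ are cyclic of order $p^m$. They pair perfectly into $H^1(\nu_m(1))\cong\Z/p^m$, which is generated by the class of a point (cf. \cite[\S~1]{Mi}). Taking products, we find $\zeta\in H^g(J,\Z/p^m)$ and $\zeta'\in H^0(J,\nu_m(g))$ such that $\zeta\cup\zeta'$ is the class of a point. By the projection formula for Gysin maps \cite{Gr}, the push-forward of $\alpha\cup\zeta\cup\zeta'$ to $W$ is $\pm\alpha$ for every $\alpha\in H^1(W,\nu_m(j))$. So $\alpha\mapsto\alpha\cup\zeta$ is injective. By Proposition~\ref{prop:line}, the classes
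\[
\gamma_\lambda=\partial(\lambda s^r\cdot\theta)\cup\zeta,\qquad\lambda\in k,
\]
form an infinite subgroup of $H^i(X,\nu_m(j))$.

Let $\zeta_0$ be the image of $\zeta$ in $H^g(J,\sO_J)$. Since the sequences \eqref{eq:AS} are $\F_p$-linear, we have $\gamma_\lambda=\pm\partial(\lambda\cdot\rho)$, where
\[
\rho=(s^r\cdot\theta)\cup\zeta_0\in H^g(X,Q^j_X).
\]
It suffices to show that $\rho$ vanishes on a general $Y\in|\sL^e|$.

Choose a basis $s_0,\dots,s_l$ of $H^0(W,L^e)$ with $s_0=s^e$, and write the equation of $Y$ as $\phi=\sum_as_a\otimes t_a$. For general $Y$, the sections $t_a\in H^0(J,M^e)$ are linearly independent. By Serre duality on $J$, there is $\kappa\in H^g(J,M^{-e})$ with $t_0\kappa=\zeta_0$ and $t_a\kappa=0$ for $a>0$. The class $\theta_e\cup\kappa\in H^g(X,Q^j_X\otimes\sL^{-e})$ then satisfies
\[
\phi\cdot(\theta_e\cup\kappa)=\sum_a(s_a\cdot\theta_e)\cup t_a\kappa=\rho.
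\]
The composite $Q^j_X\otimes\sL^{-e}\xrightarrow{\phi}Q^j_X\to Q^j_Y$ is zero. Hence $\rho$, and with it every $\gamma_\lambda$, restricts to zero on $Y$.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Corollary~\ref{cor:D}]
The case $j=0$ is classical, and we recall the argument. For $a<\dim X$, a high power of Frobenius on $H^a(X,\sO(-Y))$ factors through $H^a(X,\sO(-p^eY))=0$. By the Artin--Schreier sequence, $H^a_c(X\setminus Y,\Z/p)=0$ in this range, and hence $H^a_c(X\setminus Y,\Z/p^m)=0$. So restriction is bijective on $H^i(X,\Z/p^m)$ for $i\le\dim X-2$.

Let $j\ge1$. Theorem~\ref{thm:A} gives bijectivity for $i=0$, and the survival of each non-zero class for $i=1$. Bijectivity fails for $i=1$ by Theorem~\ref{thm:C}(1), and both properties fail for $i\ge2$ by Theorem~\ref{thm:C}(3).
\end{proof}

\end{document}
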